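\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ind{ind}
\DeclareMathOperator\nul{nul}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cV{\mathcal V}
\newcommand\frb{\mathfrak b}
\newcommand\fre{\mathfrak e}
\newcommand\frq{\mathfrak q}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}
\newcommand\db{\bar\partial}
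\newcommand\rd{\mathrm d}

\begin{document}

\title[Sharp index bounds for minimal surfaces]{Sharp index bounds for minimal surfaces \\ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete, orientable, non-planar minimal surface of genus $g$ and finite total curvature in $\RR^n$ has Morse index at most $\frac1{2\pi}\int|K|+g-1$. This is one half of the bound of Ejiri and Micallef, and it is attained for every $n\ge3$. It follows from a formula that determines the index plus half the nullity up to an error of at most $ng$. For closed surfaces in negatively curved manifolds we show that, in contrast, the Ejiri--Micallef bound $6g-6$ is attained in every genus $g\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

The Morse index of a minimal surface counts the independent deformations that decrease its area to second order. Let $X\colon\Sigma\to\RR^n$ be a minimal immersion of a connected, oriented surface. The second variation of area in the direction of a compactly supported normal field $s$ is
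\begin{equation}\label{secondvar}
  \frq[s]=\int_\Sigma\Bigl(\bigl|(\rd s)^N\bigr|^2-\bigl|(\rd s)^T\bigr|^2\Bigr)\rd A,
\end{equation}
where the superscripts denote normal and tangential components. The \emph{index} $\ind X$ is the supremum of the dimensions of spaces of such fields on which $\frq$ is negative definite. We are interested in complete, non-planar surfaces of finite total curvature. For these the genus $g$ is finite, and
\[
  m:=\frac1{2\pi}\int_\Sigma|K|\,\rd A
\]
is a positive integer \cite{CO}.

How large the index can be, given $m$ and $g$, has been studied since the 1980s. For $n=3$, D.~Fischer-Colbrie \cite{FC} showed that the index is finite exactly when the total curvature is, and J.~Tysk \cite{Ty} bounded it by a multiple of $m$. In this dimension the normal bundle is trivial, and one has to count the eigenvalues below $2$ of a scalar Laplacian attached to the Gauss map. The optimal bound for $n=3$ and $g=0$ is $m-1$; see N.~Ejiri and M.~Kotani \cite{EK} and S.~Montiel and A.~Ros \cite{MR}. The recent preprint \cite{INP} shows that the optimal bound for $n=3$ and arbitrary genus is $m+g-1$.

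For $n\ge4$ the Jacobi operator is a system on a curved bundle, and less is known. S.-Y.~Cheng and J.~Tysk \cite{CT1,CT2} obtained linear bounds by heat kernel methods. The best estimate known to us is that of N.~Ejiri and M.~Micallef \cite{EM}, who compared the second variations of area and energy and proved
\begin{equation}\label{EM1}
  \ind X\le 2(m+g-1)
\end{equation}
for all $n$. They also showed that a closed, oriented, immersed minimal surface of genus $g\ge2$ in any Riemannian manifold satisfies
\begin{equation}\label{EM2}
  i_E\le i_A\le i_E+6g-6,
\end{equation}
where $i_A$ and $i_E$ are its indices as a critical point of area and of energy.

The purpose of this paper is to find the optimal form of \eqref{EM1} and of the upper bound in \eqref{EM2}. Our main result, Theorem~\ref{th:complete}, removes the factor $2$ from \eqref{EM1} in every codimension and also takes the nullity into account:
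\begin{equation}\label{main}
  m+g-1-ng\;\le\;\ind X+\tfrac12(\nul X-n)\;\le\;m+g-1.
\end{equation}
One always has $\nul X\ge n$. Hence the bound $m+g-1$ for the index holds for all $n$, and it cannot be lowered. In genus zero \eqref{main} is an identity.

The proof starts, as in \cite{EM}, from the second variation of energy with respect to both the map and the conformal structure. This leads to a real quadratic form on a space of real dimension $2(m+g-1)$. The space is complex, and multiplication by $i$ turns every negative subspace of the form into a positive one. This property is a counterpart, for surfaces with ends, of D.~Toledo's theorem \cite{To} that the energy is plurisubharmonic on Teichm\"uller space if the target has non-positive Hermitian sectional curvature. Closely related reduced forms were used by V.~Markovi\'c, N.~Sagman and P.~Smillie \cite{MSS} to produce unstable minimal surfaces. The use of holomorphic bundles in the study of \eqref{secondvar} goes back to M.~Micallef \cite{Mi}.

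If the ambient sectional curvature is non-positive, then $i_E=0$. In view of \eqref{main} and Toledo's theorem one might expect that $6g-6$ in \eqref{EM2} can then be halved as well. Our second main result, Theorem~\ref{th:negative}, shows that it cannot be lowered at all, even for embedded surfaces in complete manifolds of negative curvature.

The paper is arranged as follows. In Section~\ref{sec:gauss} we consider the form \eqref{secondvar} for an arbitrary holomorphic curve in the complex quadric and express its index and nullity through a finite-dimensional form (Theorem~\ref{th:gauss}). In Section~\ref{sec:complete} we apply this to complete minimal surfaces and give examples of equality that lie in no hyperplane. Section~\ref{sec:negative}, which is independent of the other two, contains the construction in negative curvature.

For a real quadratic form $\mathfrak a$ we write $n_-(\mathfrak a)$ and $n_+(\mathfrak a)$ for the suprema of the dimensions of its negative and positive definite subspaces, and $n_0(\mathfrak a)$ for the dimension of the kernel of the associated bilinear form. The complex bilinear product on $\CC^n$ is $x\cdot y=\sum x_jy_j$. Orthogonality refers to the Hermitian product $x\cdot\bar y$.

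\section{An index formula for Gauss maps}\label{sec:gauss}

The form \eqref{secondvar} is conformally invariant and depends only on the tangent planes of the surface. We therefore work in the following setting.

\medskip
\noindent\textbf{Assumptions (G1), (G2).}
Let $S$ be a closed, connected Riemann surface of genus $g$, and let $L$ be a holomorphic line subbundle of $S\times\CC^n$ such that
\begin{itemize}
\item[\textbf{(G1)}] $\phi\cdot\phi=0$ for every $\phi\in L$;
\item[\textbf{(G2)}] $m:=-\deg L>0$.
\end{itemize}
Equivalently, $L$ is a non-constant holomorphic map of degree $m$ from $S$ to the quadric in $\CC\mathrm P^{n-1}$.

\medskip
By (G1) the lines $L$ and $\ov L$ are orthogonal. Set $T:=(L\oplus\ov L)\cap\RR^n$ and let $N$ be the orthogonal complement of $T$ in $\RR^n$. We write $\Gamma(\cdot)$ for smooth sections and use superscripts for orthogonal projections. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Hermitian $L^2$ product and norm of $\CC^n$-valued $1$-forms on $S$, which depend only on the conformal structure. Stokes' theorem gives
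\begin{equation}\label{stokes}
  \langle\partial u,\partial w\rangle=\langle\db u,\db w\rangle=\tfrac12\langle\rd u,\rd w\rangle,
  \qquad u,w\in C^\infty(S;\CC^n).
\end{equation}

Let $\cA$ be the space of smooth $(0,1)$-forms with values in $L$. By (G2) the operator $\db\colon\Gamma(L)\to\cA$ is injective. By the Dolbeault and Riemann--Roch theorems its range has complex codimension $m+g-1$. We fix a complex subspace $\cH$ with
\begin{equation}\label{defH}
  \cA=\db\,\Gamma(L)\dotplus\cH,\qquad \dim_\CC\cH=m+g-1.
\end{equation}
Regarded as a $\CC^n$-valued form, each $a\in\cA$ has an orthogonal Hodge decomposition
\begin{equation}\label{hodge}
  a=\db w_a+\omega_a,
\end{equation}
where $w_a\in C^\infty(S;\CC^n)$ and $\omega_a$ is an $n$-tuple of antiholomorphic $1$-forms. We normalise $w_a$ to vanish at a fixed point. Then $w_a$ and $\omega_a$ depend complex linearly on $a$, and $\omega_a$ lies in a space of complex dimension $ng$.

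\begin{definition}\label{def:forms}
Let $L$ satisfy (G1) and (G2).
\begin{itemize}
\item[(i)] The \emph{Jacobi form} of $L$ is
\[
  \frq[s]:=\bigl\|(\rd s)^N\bigr\|^2-\bigl\|(\rd s)^T\bigr\|^2,\qquad s\in\Gamma(N).
\]
\item[(ii)] The \emph{reduced form} of $L$ is the real quadratic form
\[
  \frb[a]:=\|\rd\Imag w_a\|^2-\|\rd\Real w_a\|^2+2\|\omega_a\|^2,\qquad a\in\cH.
\]
Its signature is $\sigma:=n_+(\frb)-n_-(\frb)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:gauss}
Assume that $L$ satisfies {\rm(G1)} and {\rm(G2)}. Then
\begin{equation}\label{reduction}
  n_-(\frq)=n_-(\frb),\qquad n_0(\frq)=n+n_0(\frb).
\end{equation}
Moreover,
\begin{equation}\label{formula}
  2n_-(\frq)+n_0(\frq)-n=2(m+g-1)-\sigma
  \qquad\text{and}\qquad 0\le\sigma\le2ng.
\end{equation}
\end{theorem}

\begin{remark}
(i) By \eqref{formula}, the number $\sigma$ does not depend on the choice of $\cH$.

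(ii) No period conditions are imposed on $L$. The theorem therefore also applies to a closed, oriented, immersed minimal surface of genus $g\ge2$ in a flat $n$-torus, for which $m=2g-2$.
\end{remark}

The proof needs three lemmas. In the first two we study the real quadratic form
\begin{equation}\label{defe}
  \fre[v,a]:=\|\db v\|^2-4\Real\langle\db v,a\rangle+2\|a\|^2,
  \qquad (v,a)\in\cV\oplus\cA,
\end{equation}
where $\cV:=C^\infty(S;\RR^n)$. One may think of $v$ as a variation of the map and of $a$ as a variation of the conformal structure; this interpretation is not used below.

\begin{lemma}\label{le:gauge}
The subspace
\[
  \cG:=\bigl\{(\xi+\bar\xi,\db\xi):\xi\in\Gamma(L)\bigr\}
\]
is contained in the kernel of $\fre$, and
\begin{equation}\label{twocompl}
  \cV\oplus\cA=\cG\dotplus\bigl(\Gamma(N)\oplus\cA\bigr)=\cG\dotplus(\cV\oplus\cH).
\end{equation}
\end{lemma}

\begin{proof}
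Let $\xi\in\Gamma(L)$ and $t=\xi+\bar\xi$, so that $\db t=\db\xi+\ov{\partial\xi}$. The bilinear form of $\fre$, evaluated on $(t,\db\xi)$ and $(v,a)$, equals
\begin{equation}\label{bilinear}
  \Real\langle\db t-2\db\xi,\db v\rangle-2\Real\langle\db t-\db\xi,a\rangle
  =\Real\bigl\langle\ov{\partial\xi}-\db\xi,\db v\bigr\rangle-2\Real\bigl\langle\ov{\partial\xi},a\bigr\rangle.
\end{equation}
Since $v$ is real, \eqref{stokes} gives
\[
  \Real\bigl\langle\ov{\partial\xi},\db v\bigr\rangle=\Real\langle\partial\xi,\partial v\rangle=\Real\langle\db\xi,\db v\rangle.
\]
Hence the first term on the right-hand side of \eqref{bilinear} is zero. Let $\phi$ be a local holomorphic frame of $L$. Differentiating (G1) we get $\partial\phi\cdot\phi=0$, and therefore $\partial\xi\cdot\phi=0$. Thus $\ov{\partial\xi}$ is pointwise orthogonal to $L$, and the second term is zero too.

The first decomposition in \eqref{twocompl} holds because $\xi\mapsto\xi+\bar\xi$ is a bijection from $\Gamma(L)$ onto $\Gamma(T)$. The second follows from \eqref{defH} and the injectivity of $\db$ on $\Gamma(L)$.
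\end{proof}

Next we complete the square on each of the two complements of $\cG$.

\begin{lemma}\label{le:squares}
For $s\in\Gamma(N)$, $v\in\cV$, $a\in\cA$ and $c\in\cH$ we have
\begin{align}
  \fre[s,a]&=\tfrac12\frq[s]+2\bigl\|a-(\db s)^L\bigr\|^2,\label{square1}\\
  \fre[v,c]&=\frb[c]+\tfrac12\bigl\|\rd(v-2\Real w_c)\bigr\|^2.\label{square2}
\end{align}
\end{lemma}

\begin{proof}
For a local holomorphic frame $\phi$ of $L$ we have $\db s\cdot\phi=\db(s\cdot\phi)=0$. Hence $\db s$ is orthogonal to $\ov L$, and its tangential part is $(\db s)^L$. Since $s$ is real, it follows that
\[
  \tfrac12\frq[s]=\tfrac12\|\rd s\|^2-\bigl\|(\rd s)^T\bigr\|^2=\|\db s\|^2-2\bigl\|(\db s)^L\bigr\|^2.
\]
Together with $\langle\db s,a\rangle=\langle(\db s)^L,a\rangle$ this gives \eqref{square1}.

Write $w_c=w_1+iw_2$ with real $w_1,w_2$. From \eqref{stokes} and \eqref{hodge} we obtain
\[
  \Real\langle\db v,c\rangle=\tfrac12\langle\rd v,\rd w_1\rangle,\qquad
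  \|c\|^2=\tfrac12\|\rd w_1\|^2+\tfrac12\|\rd w_2\|^2+\|\omega_c\|^2.
\]
Consequently,
\[
  \fre[v,c]=\tfrac12\|\rd v\|^2-2\langle\rd v,\rd w_1\rangle+\|\rd w_1\|^2+\|\rd w_2\|^2+2\|\omega_c\|^2,
\]
which is \eqref{square2}.
\end{proof}

The last lemma is where the factor $2$ in \eqref{EM1} is gained.

\begin{lemma}\label{le:signature}
The signature of the reduced form satisfies $0\le\sigma\le2ng$.
\end{lemma}

\begin{proof}
Since $w_{ia}=iw_a$ and $\omega_{ia}=i\omega_a$, we have
\begin{equation}\label{levi}
  \frb[a]+\frb[ia]=4\|\omega_a\|^2\ge0,\qquad a\in\cH.
\end{equation}
If $\frb$ is negative definite on a real subspace $\cM\subset\cH$, it is therefore positive definite on $i\cM$. This proves $n_+(\frb)\ge n_-(\frb)$.

Let $\frb_0$ be the restriction of $\frb$ to the complex subspace $\{a\in\cH:\omega_a=0\}$, whose real codimension is at most $2ng$. By \eqref{levi}, multiplication by $i$ transforms $\frb_0$ into $-\frb_0$, so that $n_+(\frb_0)=n_-(\frb_0)$. Hence
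\[
  n_+(\frb)\le n_+(\frb_0)+2ng=n_-(\frb_0)+2ng\le n_-(\frb)+2ng.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
By Lemma~\ref{le:gauge}, the restrictions of $\fre$ to $\Gamma(N)\oplus\cA$ and to $\cV\oplus\cH$ are both isomorphic to the form induced by $\fre$ on $(\cV\oplus\cA)/\cG$. They therefore have the same numbers $n_-$ and $n_0$.

The substitution $(s,a)\mapsto(s,a-(\db s)^L)$ is invertible. By \eqref{square1} it turns the first restriction into the direct sum of $\frac12\frq$ and a positive definite form. Likewise, by \eqref{square2}, the second restriction is isomorphic to the direct sum of $\frb$ and the form $\frac12\|\rd v\|^2$ on $\cV$. The latter is non-negative, and its kernel is the $n$-dimensional space of constants. This proves \eqref{reduction}.

Finally, $n_+(\frb)+n_-(\frb)+n_0(\frb)=\dim_\RR\cH=2(m+g-1)$, so that
\[
  2n_-(\frb)+n_0(\frb)=2(m+g-1)-\sigma.
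\]
Now \eqref{formula} follows from \eqref{reduction} and Lemma~\ref{le:signature}.
\end{proof}

\section{Complete minimal surfaces in Euclidean space}\label{sec:complete}

Let $X\colon\Sigma\to\RR^n$ be a complete, non-planar minimal immersion of a connected, oriented surface with finite total curvature. We use the following results of S.-S.~Chern and R.~Osserman \cite{CO}. The surface $\Sigma$ is conformally equivalent to $S\setminus\{p_1,\dots,p_r\}$, where $S$ is a closed Riemann surface, say of genus $g$. The $\CC^n$-valued form $\partial X$ is meromorphic on $S$, with a pole of order $d_j+1\ge2$ at $p_j$; the number $d_j$ is the multiplicity of the end. The line spanned by $\partial X$ extends to a holomorphic subbundle $L$ of $S\times\CC^n$, which satisfies (G1) and (G2) with
\begin{equation}\label{degree}
  m=\frac1{2\pi}\int_\Sigma|K|\,\rd A=2g-2+\sum_{j=1}^r(d_j+1).
\end{equation}
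Over $\Sigma$, the bundles $T$ and $N$ of Section~\ref{sec:gauss} are the tangent and normal bundles of $X$. The \emph{nullity} $\nul X$ is the dimension of the space of normal Jacobi fields that extend to smooth sections of $N$ over $S$.

\begin{theorem}\label{th:complete}
Let $X$ be as above. Then $\nul X\ge n$ and
\begin{equation}\label{twosided}
  m+g-1-ng\le\ind X+\tfrac12(\nul X-n)\le m+g-1.
\end{equation}
In particular,
\begin{equation}\label{upper}
  \ind X\le\frac1{2\pi}\int_\Sigma|K|\,\rd A+g-1=3g-3+\sum_{j=1}^r(d_j+1).
\end{equation}
If equality holds in \eqref{upper}, then $\nul X=n$. For $g=0$ the converse is also true.
\end{theorem}

\begin{proof}
On sections with compact support in $\Sigma$, the second variation \eqref{secondvar} coincides with the Jacobi form $\frq$ of $L$. Logarithmic cut-off functions at the points $p_j$ show that these sections are dense in $\Gamma(N)$ for the $H^1$ norm on $S$. The form $\frq$ is continuous in this norm, and negative definiteness on a finite-dimensional space persists under a small change of a basis. Hence $\ind X=n_-(\frq)$.

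A section in $\Gamma(N)$ lies in the kernel of $\frq$ if and only if it solves the Euler--Lagrange equation of $\frq$ on $S$. By continuity this is the case if and only if it solves the Jacobi equation on $\Sigma$. Thus $\nul X=n_0(\frq)$. All assertions now follow from Theorem~\ref{th:gauss} and \eqref{degree}.
\end{proof}

\begin{remark}\label{re:complete}
(i) The bound \eqref{upper} is attained for every $n\ge3$ and every $g\ge0$. For $g=0$ this is shown in Example~\ref{ex:full}. For each $g\ge1$, complete minimal immersions in $\RR^3$ of genus $g$, total curvature $-4\pi d$ and index $2d+g-1$ are constructed in \cite{INP}. The inclusion $\RR^3\subset\RR^n$ does not change the index, since it adds only copies of the Dirichlet integral to \eqref{secondvar}. This is the only place where we use \cite{INP}. We do not claim that the lower bound in \eqref{twosided} is sharp for $g\ge1$.

(ii) Eliminating $g$ by means of \eqref{degree} we obtain
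\[
  \ind X\le\frac3{4\pi}\int_\Sigma|K|\,\rd A-\frac12\sum_{j=1}^r(d_j+1).
\]
If all ends have multiplicity one, then $\ind X\le3g-3+2r$.

(iii) If $\nul X=n$, then $m-1-(n-1)g\le\ind X\le m-1+g$. So, for fixed $n$ and $g$, the index of every such surface is $\frac1{2\pi}\int|K|$ up to a bounded error.
\end{remark}

\begin{example}\label{ex:full}
We show that equality in \eqref{upper} occurs for surfaces that lie in no hyperplane of $\RR^n$. Let $n\ge3$, $k\ge n-2$ and $\eps\ge0$. For $z\in\CC$ set
\[
  u=\bigl(z^k,\eps z,\eps z^2,\dots,\eps z^{n-3}\bigr)\in\CC^{n-2},\qquad
  \phi=\bigl(1-u\cdot u,\;i(1+u\cdot u),\;2u\bigr).
\]
Then $\phi\cdot\phi=0$ and $|\phi|^2\ge2$, and $\phi$ is a polynomial of degree $2k$. Hence $X_\eps=\Real\int\phi\,\rd z$ is a complete minimal immersion of $\CC$ with $g=0$ and $m=2k$. For $\eps>0$ the components of $\phi$ are linearly independent, so the image lies in no hyperplane.

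The surface $X_0$ lies in $\RR^3$ and has Gauss map $z^k$. Its index is $2k-1$; see \cite{Na,MR}. Choose a space of dimension $2k-1$ of compactly supported normal fields along $X_0$ on which the second variation is negative definite, and project it to the normal bundle of $X_\eps$. The normal bundles depend smoothly on $\eps$ over compact sets. For small $\eps$ we therefore obtain $\ind X_\eps\ge2k-1=m-1$, which is equality in \eqref{upper}.
\end{example}

\section{Closed minimal surfaces in negative curvature}\label{sec:negative}

In a manifold of non-positive sectional curvature the second variation of energy is non-negative. By \eqref{EM2}, a closed, oriented, immersed minimal surface of genus $g\ge2$ then has index at most $6g-6$. In this section we prove that this number is attained.

\begin{theorem}\label{th:negative}
Let $\Sigma$ be a closed, oriented surface of genus $g\ge2$. There exists a complete Riemannian metric of negative sectional curvature on $\Sigma\times\RR^{6g-6}$ for which $\Sigma\times\{0\}$ is a minimal surface with $i_E=0$ and $i_A=6g-6$. Its induced metric can be any prescribed hyperbolic metric.
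\end{theorem}

The metric is a deformation of the product of $\Sigma$ with hyperbolic space, with one normal direction for each real dimension of the space of holomorphic quadratic differentials. We first record the curvature of metrics of the relevant type.

Let $(B,h)$ be a Riemannian manifold, let $(\rho_y)_{y\in B}$ be a smooth family of metrics on $\Sigma$, and equip $\Sigma\times B$ with the metric $\rho_y+h$. In this section $\langle\cdot,\cdot\rangle$ denotes this metric. The letters $X,Y,Z$ stand for vectors tangent to $\Sigma$ and $U,V,W$ for vectors tangent to $B$, and $(e_j)$ is an orthonormal basis of $T_yB$. We use the sign convention in which $R(X,Y,Z,Z')=\langle R(X,Y)Z,Z'\rangle$ and $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair. Define endomorphisms of $T\Sigma$ by
\begin{equation}\label{defS}
  S_U:=\tfrac12\rho^{-1}\partial_U\rho,\qquad
  \Phi(U,V):=\partial_US_V-S_{\nabla^h_UV}+S_US_V.
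\end{equation}
Let $\rd^\nabla$ be the covariant exterior derivative on $(\Sigma,\rho_y)$.

\begin{lemma}\label{le:curvature}
On vectors tangent to $B$ the curvature tensor is that of $h$, and $R(U,V,W,X)=0$. The sectional curvature of $T\Sigma$ is
\begin{equation}\label{gauss}
  K_{12}=K_{\rho_y}-\sum_j\det S_{e_j}.
\end{equation}
Moreover,
\begin{align}
  R(X,Y,U,Z)&=\bigl\langle(\rd^\nabla S_U)(X,Y),Z\bigr\rangle,\label{codazzi}\\
  R(U,X)V&=\Phi(U,V)X,\label{mixed}\\
  R(U,V)X&=\bigl(\Phi(U,V)-\Phi(V,U)\bigr)X=-[S_U,S_V]X.\label{ricci}
\end{align}
\end{lemma}

\begin{proof}
For vector fields lifted from the factors, the Koszul formula gives $\nabla_UV=\nabla^h_UV$ and $\nabla_XU=\nabla_UX=S_UX$. Thus the submanifolds $\{x\}\times B$ are totally geodesic, which proves the first sentence. Up to sign, $S_U$ is the shape operator of $\Sigma\times\{y\}$, and \eqref{gauss} and \eqref{codazzi} are the Gauss and Codazzi equations. Next,
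\[
  R(U,X)V=\nabla_U(S_VX)-\nabla_X\nabla^h_UV=\Phi(U,V)X.
\]
The first equality in \eqref{ricci} follows from this and the Bianchi identity. For commuting fields $U,V$, differentiation of \eqref{defS} gives $\partial_US_V-\partial_VS_U=-2[S_U,S_V]$, which implies the second equality.
\end{proof}

We now define the metric. Fix a metric $\gamma_0$ of curvature $-1$ on $\Sigma$, with area $|\Sigma|$. The symmetric, trace-free endomorphism fields $A$ on $(\Sigma,\gamma_0)$ with $\rd^\nabla A=0$ correspond to the real parts of holomorphic quadratic differentials. They form a real vector space of dimension $k=6g-6$. Since $-\det A=\frac12\tr A^2$, we can parametrise this space linearly by $y\in\RR^k$ in such a way that
\begin{equation}\label{normalise}
  -\int_\Sigma\det A_y\,\rd A_{\gamma_0}=|\Sigma|\,r^2,\qquad r:=|y|.
\end{equation}
Let $B=\RR^k$ carry the hyperbolic metric $h=\rd r^2+\sinh^2r\,g_{S^{k-1}}$, for which $y$ is a system of normal coordinates at $0$. Choose a smooth function $\psi$ on $B$ that equals $1$ near $0$ and is supported in $\{r<1\}$. For $\tau,\Lambda>0$ set
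\[
  D_y:=I+\tau\psi(y)A_y,\qquad \gamma_y:=\gamma_0(D_y\,\cdot\,,D_y\,\cdot\,),
\]
and
\begin{equation}\label{defrho}
  \rho_y:=e^{2f}\gamma_y,\qquad f:=\eps r^2+\Lambda r^4,\qquad \eps:=\frac{\tau^2}4.
\end{equation}

\begin{lemma}\label{le:negative}
If $\tau$ is sufficiently small and then $\Lambda$ is sufficiently large, the metric $\rho_y+h$ is complete and has negative sectional curvature.
\end{lemma}

\begin{proof}
Let $S^0$ and $\Phi^0$ be the quantities \eqref{defS} for the family $\gamma_y$. They do not depend on $\Lambda$ and vanish for $r\ge1$. In this proof $\|\cdot\|$ is the operator norm on $T\Sigma$, which is the same for $\gamma_y$ and $\rho_y$. Put $\eta:=\frac1{10}$ and fix $\tau$ so small that
\[
  D_y\ge\tfrac12,\qquad K_{\gamma_y}\le-\tfrac12,\qquad \sum_j\|S^0_{e_j}\|^2\le\eta^2
\]
everywhere. Then $\rho_y+h\ge\frac14\gamma_0+h$, so the metric is complete.

By \eqref{ricci} we can write $\Phi^0(U,V)=-\frac12[S^0_U,S^0_V]+P(U,V)$, where $P$ is symmetric in $U$ and $V$. Along the geodesic $y=tU$ we have, for small $t$,
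\[
  S^0_U=\tau A_U(I+t\tau A_U)^{-1}\qquad\text{and hence}\qquad \partial_tS^0_U+(S^0_U)^2=0.
\]
So $P=0$ at $y=0$. Also $\rd^\nabla S^0_U=\tau\,\rd^\nabla A_U=0$ at $y=0$. Both tensors are smooth and compactly supported. Hence there is a constant $C$, independent of $\Lambda$, such that
\begin{equation}\label{Cr}
  \|P(U,V)\|\le Cr|U||V|,\qquad \bigl|(\rd^\nabla S^0_U)(X,Y)\bigr|\le Cr|U||X||Y|,
\end{equation}
with lengths measured in $\gamma_y+h$. The function $f$ is non-negative and constant on each slice $\Sigma\times\{y\}$. Therefore $\gamma_y$ and $\rho_y$ have the same Levi-Civita connection, and \eqref{Cr} remains valid with lengths measured in $\rho_y+h$.

For the family $\rho_y$ we have $S_U=\rd f(U)I+S^0_U$. Thus $\rd^\nabla S_U=\rd^\nabla S^0_U$, $[S_U,S_V]=[S^0_U,S^0_V]$ and
\begin{equation}\label{Phi}
  \Phi(U,V)=(\Hess f+\rd f\otimes\rd f)(U,V)\,I-\tfrac12[S^0_U,S^0_V]+E(U,V),
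\end{equation}
where $E(U,V)=\rd f(U)S^0_V+\rd f(V)S^0_U+P(U,V)$. Write $f'$ for the derivative with respect to $r$ and set
\[
  \kappa:=\frac{f'}r=2\eps+4\Lambda r^2,\qquad \delta:=2\eta f'+Cr.
\]
Then $\|E(U,V)\|\le\delta|U||V|$. The eigenvalues of $\Hess f$ are $f''$ and $f'\coth r$, so that $\Hess f\ge\kappa h$.

Now consider any tangent $2$-plane. Diagonalising on it the squared length of the $\Sigma$-component, we find an orthonormal basis $X+U$, $Y+V$ with $X\perp Y$, and hence also $U\perp V$. Set
\[
  p:=|X||Y|,\qquad q:=|U||V|,\qquad t:=\bigl(|X|^2|V|^2+|Y|^2|U|^2\bigr)^{1/2}.
\]
Then $p^2+q^2+t^2=1$ and $2pq\le t^2$. By Lemma~\ref{le:curvature} the sectional curvature of the plane is
\begin{align*}
  \mathcal K={}&K_{12}p^2-q^2-\langle\Phi(V,V)X,X\rangle-\langle\Phi(U,U)Y,Y\rangle\\
  &+2R(X,Y,V,X)+2R(X,Y,Y,U)\\
  &+2R(X,Y,V,U)+2\langle\Phi(V,U)X,Y\rangle.
\end{align*}
By \eqref{Phi} the first line is at most $K_{12}p^2-q^2-(\kappa-\delta)t^2$. By \eqref{codazzi} and \eqref{Cr} the second line is at most $2\sqrt2\,Crpt\le3Crpt$. The scalar part of \eqref{Phi} does not contribute to the third line, because $X\perp Y$. That line is therefore at most
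\[
  4\eta^2pq+2(\eta^2+\delta)pq\le6\eta^2pq+\delta t^2.
\]
Altogether,
\begin{equation}\label{Kest}
  \mathcal K\le K_{12}p^2-q^2-(\kappa-2\delta)t^2+3Crpt+6\eta^2pq.
\end{equation}

For $r\ge1$ all terms that involve $S^0$ or $P$ are absent, and
\[
  \mathcal K\le-\bigl(e^{-2f}+f'^2\bigr)p^2-q^2-\kappa t^2<0.
\]
Let $r\le1$. Then $f\le f'$, and by distinguishing the cases $f'\ge\frac12$ and $f'<\frac12$ we see that $e^{-2f}+f'^2\ge\frac14$. So \eqref{gauss} gives
\[
  K_{12}\le-\tfrac12e^{-2f}-f'^2+2\eta f'+\eta^2
  \le-\tfrac12\bigl(e^{-2f}+f'^2\bigr)+3\eta^2\le-\tfrac1{12}.
\]
Furthermore, $f'\le\kappa$, and we have
\begin{gather*}
  2\delta\le\tfrac25\kappa+\eps+\frac{C^2r^2}\eps,\qquad
  3Crpt\le\tfrac1{24}p^2+54C^2r^2t^2,\\
  6\eta^2pq\le\tfrac1{48}p^2+\tfrac12q^2.
\end{gather*}
If $\Lambda\ge C^2/\eps+54C^2$, inserting these estimates into \eqref{Kest} yields
\[
  \mathcal K\le-\tfrac1{48}p^2-\tfrac12q^2-\tfrac\eps5t^2<0.\qedhere
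\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:negative}]
Take the metric from Lemma~\ref{le:negative}. It induces $\gamma_0$ on $\Sigma\times\{0\}$. This surface is minimal, because $S_U=\tau A_U$ is trace-free at $y=0$. By \eqref{normalise} and \eqref{defrho}, the area of $\Sigma\times\{y\}$ for small $y$ is
\[
  e^{2f}\int_\Sigma\det(I+\tau A_y)\,\rd A_{\gamma_0}
  =e^{2f}(1-\tau^2r^2)|\Sigma|
  =\Bigl(1-\frac{\tau^2}2r^2+O(r^4)\Bigr)|\Sigma|.
\]
Hence the second variation of area is negative definite on the space of constant normal fields $y\in\RR^k$, and $i_A\ge6g-6$. Since the curvature is negative, $i_E=0$, and \eqref{EM2} gives $i_A\le6g-6$.
\end{proof}

\end{document}
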